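# Sharp Bounds on the Wasted Work of Incremental Algorithms under Relaxed Schedulers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alistarh, Koval and Nadiradze proved that a $k$-relaxed scheduler wastes $O(k^4\log n)$ steps on randomized incremental sorting and Delaunay triangulation, and that the MultiQueue wastes $\Omega(\log n)$. For the MultiQueue with $q$ queues, we show that sorting wastes $\Theta(q\log n)$ steps and Delaunay triangulation wastes $O(q^2\log q+q\log^2q\,\log n)$. The worst case under their general hypothesis is $\Theta(q^2\log n)$. For adversarial schedulers that do not see the input, we reduce the coefficient of $\log n$ from $k^4$ to the optimal $k^3$. For those that do see it, $k^4$ is optimal.

## 1. Model and results

We use the sequential model of [1]. There are tasks $1,\dots,n$, where a smaller label means a higher priority, and a dependency graph $G$ with edges $i\to j$, $i<j$. In each step the scheduler returns an unprocessed task. If all its parents are processed, the task is processed and deleted. Otherwise the step *fails* and the task stays where it is. The *waste* $W$ is the total number of steps minus $n$.

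The quantitative hypothesis of [1] on the random graph $G$ is
$$\Pr[i\to j]\le C/i\qquad\text{for all } i<j, \tag{P}$$
where $C$ is a constant. It holds for sorting by insertion into a binary search tree and for planar Delaunay triangulation, when the input is inserted in random order (Section 2).

We consider the two kinds of scheduler in [1].

* A **$k$-relaxed scheduler** always returns one of the $k$ smallest unprocessed tasks. It returns the smallest task within $k$ steps of its becoming the smallest. We call it *black-box* if its choices depend only on private coins and on which earlier steps succeeded. It may still be adaptive and adversarial. This is the information available through a priority queue's interface.
* The **MultiQueue** [6] places each task independently in one of $q\ge2$ uniformly random queues. Each step draws two queues independently and uniformly, and returns the smallest task in them. If both are empty, it returns nothing. Our upper bounds count these empty steps as waste, and our lower bounds count only failures.

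### Previous results

Theorem 3.3 of [1] gives $\mathbb EW=O(\mathrm{poly}(k)\log n)$, and its proof gives $O(k^4\log n)$. For the MultiQueue, [1] uses $k=O(q\log q)$, valid with high probability, which corresponds to $O(q^4\log^4q\,\log n)$. The lower bound in Theorem 5.1 of [1] is $\Omega(\log n)$, with no growth in $q$. I know of no later improvement of either bound.

For a randomly ordered graph of average degree $\delta$, Alistarh, Brown, Kopinsky and Nadiradze [2] prove waste $O(\delta k^4\log k)$ in a related model in which failed tasks are reinserted. They conjecture a linear dependence on $k$.

Without dependencies, the MultiQueue has expected rank error $O(q)$ [3], and the limiting distribution is known exactly [8]. These analyses do not cover blocked tasks, which also block every task behind them in their queue.

### New results

**Theorem 1 (MultiQueue, arbitrary dependencies).** For every fixed $G$,
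$$\mathbb EW=O\big(q\log q+q\,w(G)\big),\qquad\text{where } w(G)=\sum_{i\to j}e^{-(j-i)/(5q)}.$$
In particular, (P) implies $\mathbb EW=O(q^2\log n)$. For $q\ge8$ and $n\ge q^3$, some random graph satisfying (P) has $\mathbb EW=\Omega(q^2\log n)$.

**Theorem 2 (MultiQueue, sorting and Delaunay triangulation).** For every input of size $n\ge q^2$:

* sorting has $\mathbb EW=\Theta(q\log n)$;
* Delaunay triangulation has $\mathbb EW=\Omega(q\log n)$ and $\mathbb EW=O(q^2\log q+q\log^2q\,\log n)$.

**Theorem 3 (adversarial schedulers).** Let $k\ge2$.

* Under (P), every $k$-relaxed scheduler has $\mathbb EW=O(k^4\log(2+n/k^4))$, even if it knows $G$.
* For sorting and Delaunay triangulation, every black-box $k$-relaxed scheduler has $\mathbb EW=O(k^4+k^3\log n)$.

Conversely, let $k\ge12$ and $n\ge2k^4$. On every input of either problem, some $k$-relaxed scheduler that knows $G$ has $\mathbb EW=\Omega(k^4\log(n/k^4))$, and some black-box one has $\mathbb EW=\Omega(k^3\log n)$.

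Thus the exponent 4 cannot be lowered for schedulers that know $G$. Moreover, the rank and fairness conditions alone cannot give Theorems 1 and 2.

The main idea is to analyze the MultiQueue by induction on labels rather than on time, using a one-sided exponential potential. Exponential potentials for two-choice processes appear in [3, 5], and deferred revelation of queue assignments appears in [8]. We also use backwards analysis [4, 7].

## 2. The two algorithms

Let $x_1,\dots,x_n$ be a uniformly random ordering of the input, and let $X_i=\{x_1,\dots,x_i\}$. Write $G[a,b]$ for the subgraph induced on labels $a,\dots,b$. In both problems,
$$i\to j\iff x_i\sim_{X_{i-1}}x_j,$$
for the following symmetric relations.

*Sorting.* We have $x\sim_Yx'$ if no key of $Y$ lies between $x$ and $x'$. So $i\to j$ means that $x_i$ is an ancestor of $x_j$ in the search tree.

*Delaunay triangulation.* The points lie inside a sufficiently large triangle, whose corners are implicitly added to every point set. All points are in general position. The *cavity* of $x$ in $\mathrm{DT}(Y)$ consists of the triangles whose circumdisks contain $x$. We have $x\sim_Yx'$ if the cavities of $x$ and $x'$ have an edge in common. Equivalently, some Voronoi edge of $Y$ contains both a point closer to $x$ than to $Y$ and a point closer to $x'$ than to $Y$.

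**Lemma 4.** For both problems and every input:

(a) (P) holds. Moreover, $(X_{i-1},x_i,x_j)$ determines whether $i\to j$, and given this triple the order of $X_{i-1}$ is uniform.

(b) If $x'$ is a nearest neighbour of $x$ in a subset $Z$ of the input, then $x\sim_Yx'$ for all $Y\subseteq Z\setminus\{x,x'\}$.

(c) For $m<i<j$, $\;\Pr[i\to j\text{ and }x_i\not\sim_{X_m}x_j]=O((i-m)/i^2)$.

For sorting we also have:

(d) $\Pr[i\to j\mid G[1,i]]=2/(i+1)$.

*Proof.* The second sentence of (a) is immediate.

For sorting, the relative order of $x_1,\dots,x_i$ determines $G[1,i]$. Given that order, $x_j$ is equally likely to lie in each of the $i+1$ gaps, two of which border $x_i$. This proves (d) and (P). Part (b) is clear, and the event in (c) is empty.

For Delaunay triangulation, put $Y^+=Y\cup\{x,x'\}$. We use two facts.

(i) *If $xx'$ is an edge of $\mathrm{DT}(Y^+)$, then $x\sim_{Y'}x'$ for every $Y'\subseteq Y$.*

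The edge persists in $\mathrm{DT}(Y'\cup\{x,x'\})$. So $x'$ lies in the circumdisk of some triangle $xuv$ of $\mathrm{DT}(Y'\cup\{x\})$. The edge $uv$ bounds the cavity of $x$ in $\mathrm{DT}(Y')$. Its Voronoi edge contains the circumcentre of $xuv$, which is closer to $x'$ than to $Y'$.

(ii) *If the two cavities in $\mathrm{DT}(Y)$ share the edge $uv$, then either $xx'$ is an edge of $\mathrm{DT}(Y^+)$, or $uvx$ and $uvx'$ are both triangles of it.*

Consider the parts of the Voronoi edge of $uv$ that are closer to $x$, respectively to $x'$, than to $Y$. If they meet, some disk contains $x,x'$ and no point of $Y$, which gives the first case. Otherwise the segment between them is a Voronoi edge of $Y^+$, which gives the second.

Condition on $Y^+=X_i\cup\{x_j\}$. Its triangulation has $3i+6$ edges, and $\{x_i,x_j\}$ is a uniform pair from $Y^+$. By (ii),
$$\Pr[i\to j]\le 2(3i+6)\Big/\binom{i+1}2\le18/i.$$
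Part (b) follows from (i), because the disk with diameter $xx'$ contains no other point of $Z$.

On the event in (c), fact (i) forces the second case of (ii). Also $u$ or $v$ must have its label in $(m,i)$. Otherwise the Voronoi edge of $uv$ for $X_m$ would contain that for $X_{i-1}$, giving $x_i\sim_{X_m}x_j$. For each of the $O(i)$ edges $uv$ of $\mathrm{DT}(Y^+)$, these label constraints have probability $O((i-m)/i^3)$. ∎

## 3. A potential for the MultiQueue

Fix $G$. Let $a_j$ be the queue of task $j$, and let $T_j$ be the step at which it is processed.

**Lemma 5.**

(a) The steps at which tasks $1,\dots,l$ are returned or processed depend only on the draws, on $a_1,\dots,a_l$, and on $G[1,l]$.

(b) For fixed draws and queue assignments, adding edges does not decrease any $T_j$.

(c) If the labels are partitioned into intervals $I$, then $\mathbb EW(G)\le\sum_I\mathbb EW(G[I])$.

*Proof.* (a) If the drawn queues contain a task $\le l$, the smallest such task is returned, whatever else they contain. Its parents are all smaller than $l$.

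(b) We show by induction on time that the processed set in the run with more edges is contained in the processed set in the other run. Suppose the first run processes $j$ and the second has not yet done so. In the second run the drawn queues hold subsets of their contents in the first, so $j$ is returned there too. Its parents are processed, so it succeeds.

(c) Add all edges between different intervals and use (b). When one interval finishes, the next is untouched. By (a), it then runs as a separate instance with fresh draws. ∎

With the convention $\max\emptyset=0$, define
$$F_b^l=\max\{T_i:i\le l,\ a_i=b\},\qquad S_j=F^{j-1}_{a_j},\qquad P_j=\max_{i\to j}T_i,\qquad R_j=\max(S_j,P_j).$$
Task $j$ heads its queue after step $S_j$, and its parents are processed after step $P_j$.

Let $\mathcal F_l$ be generated by $a_1,\dots,a_l$ and the *entire* infinite sequence of draws. Call a step *$l$-idle* if neither drawn queue contains a task $\le l$. Let $H_l(t)$ count the $l$-idle steps among the first $t$. By Lemma 5(a), $T_1,\dots,T_l$ and $H_l$ are $\mathcal F_l$-measurable.

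Task $j$ fails at step $t$ exactly when $t\le P_j$, the step is $(j-1)$-idle, and $a_j$ is drawn. The queue $a_j$ is uniform and independent of $\mathcal F_{j-1}$. So the number $f_j$ of failures of $j$ satisfies
$$\tfrac1q\,\mathbb EH_{j-1}(P_j)\le\mathbb Ef_j\le\tfrac2q\,\mathbb EH_{j-1}(P_j). \tag{1}$$
Adding the empty steps gives
$$W=\sum_jf_j+H_n\big(\max_bF_b^n\big). \tag{2}$$

### The potential

Put $\theta=(1-\frac1{5q})^{-1}$. Then $\theta^{-d}\le e^{-d/(5q)}$, $\;\sum_{d\ge1}e^{-d/(5q)}\le5q$, and
$$\theta^d=1+\frac1{5q}\sum_{c=1}^d\theta^c. \tag{3}$$

Fix an integer $N>n$. *System $l$* consists of tasks $1,\dots,l$ followed by $N-l$ auxiliary tasks called *probes*. Probe $d$ has label $l+d$, has no parents, and lies in a fresh uniformly random queue $g_d$. The system uses the original draws. Define
$$V_l(t)=\sum_{d=1}^{N-l}\theta^d\,\Pr[\text{probe $d$ of system $l$ is processed by step }t\mid\mathcal F_l].$$
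This is a bounded random function, nondecreasing in $t$, with $V_l(0)=0$.

**Lemma 6.**

(a) For every $\mathcal F_l$-measurable time $\tau$, $\;\mathbb EV_{l+1}(\tau)\le\theta^{-1}\mathbb EV_l(\tau)$.

(b) $V_j(S_j)\le V_{j-1}(S_j)$.

(c) $\mathbb EV_j(T_j)\le\frac87\big(\mathbb EV_j(R_j)+q\big)$.

*Proof.* (a) In system $l+1$, delete the edges into task $l+1$. By Lemma 5(b), no probe is delayed. Given $\mathcal F_l$, the result is distributed as system $l$: task $l+1$ acts as probe 1, and probe $d$ acts as probe $d+1$. Dropping the term for probe 1 gives $\theta\,\mathbb E[V_{l+1}(t)\mid\mathcal F_l]\le V_l(t)$ for all $t$.

(b) During steps $1,\dots,S_j$, task $j$ is behind a smaller task in its queue, so it has no effect. Use the same probe queues in systems $j$ and $j-1$. Their first $N-j$ probes then behave identically during these steps.

(c) Work in system $j$. Let $K_d(t)$ be the set of queues that, just before step $t$, contain no label smaller than $j+d$. Let $D_d$ count the probes of index at least $d$ processed during $(R_j,T_j]$. Put
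$$u_d=\frac{\mathbb E|K_d(T_j)|}q\le1,\qquad v_d=\Pr[\text{probe $d$ is processed before step }T_j],$$
$$U=\sum_d\theta^du_d,\qquad A=\sum_d\theta^dv_d=\mathbb EV_j(T_j).$$

Condition on all queue assignments and the first $t-1$ draws. These determine $K_d(t)$ and whether $R_j<t\le T_j$. Suppose the latter holds.

Step $t$ returns a probe of index at least $d$ only if both draws lie in $K_d(t)$. This has probability $|K_d(t)|^2/q^2$. The step processes $j$ whenever one draw is $a_j$ and the other lies in $K_d(t)$. This has probability $2|K_d(t)|/q^2$, because $a_j\notin K_d(t)$.

So the conditional probability of returning such a probe is at most $|K_d(t)|/2$ times the conditional probability that $T_j=t$. Taking expectations and summing over $t$,
$$\mathbb ED_d\le\tfrac12\mathbb E|K_d(T_j)|=\tfrac q2u_d.$$
By (3),
$$A-\mathbb EV_j(R_j)=\mathbb ED_1+\frac1{5q}\sum_d\theta^d\,\mathbb ED_d\le\frac q2+\frac U{10}. \tag{4}$$

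It remains to bound $U$. The sets $K_d(T_j)$ and $K_{d+1}(T_j)$ can differ only in the queue $g_d$. That queue belongs to $K_{d+1}(T_j)$ exactly when probe $d$ is processed before $T_j$. By Lemma 5(a), $g_d$ is independent of $K_d(T_j)$, so it belongs to that set with probability $u_d$. Therefore
$$qu_{d+1}=qu_d-u_d+v_d.$$
Multiplying by $\theta^d/q$ and summing over $d<N-j$ gives
$$U/\theta\le1+(1-1/q)U+A/q,$$
that is, $U\le\frac54(q+A)$. Substituting in (4) gives $\frac78A\le\mathbb EV_j(R_j)+\frac58q$. ∎

The constants leave room for a contraction. Each new label discounts the potential of every queue by a fraction $1/(5q)$. Apart from dependencies and an additive term, it increases the potential of one random queue by a fraction of only $1/7$.

### A deterministic recurrence

Let $\eta=\frac1{5q}-\frac1{7q}=\frac2{35q}$. Define numbers depending only on $G$ and $q$ by $r_0=0$ and
$$z_j=\sum_{i\to j}\theta^{-(j-i)}y_i,\qquad y_j=2(1+r_{j-1}+z_j),\qquad r_j=(1-\eta)r_{j-1}+20\eta(1+z_j). \tag{5}$$

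**Proposition 7.** For every fixed $G$,
$$\mathbb EW\le10\sum_{j=1}^n\ln(1+z_j)+5q\ln(1+qr_n).$$

*Proof.* Let $\Phi_j=\mathbb E\sum_bV_j(F_b^j)$, so $\Phi_0=0$. We prove by induction that
$$\mathbb EV_j(T_j)\le qy_j,\qquad\Phi_j\le q^2r_j. \tag{6}$$

Put $\sigma=\mathbb EV_j(S_j)$. Lemma 6(b) and the independence of $a_j$ from $\mathcal F_{j-1}$ give $\sigma\le\Phi_{j-1}/q\le qr_{j-1}$. Iterating Lemma 6(a) gives
$$\mathbb EV_j(R_j)\le\sigma+\sum_{i\to j}\mathbb EV_j(T_i)\le\sigma+qz_j.$$
By Lemma 6(c), $A:=\mathbb EV_j(T_j)\le\frac87(\sigma+qz_j+q)\le qy_j$.

The vector $F^j$ arises from $F^{j-1}$ by replacing the entry $S_j$ with $T_j$. By Lemma 6(a),
$$\Phi_j\le\theta^{-1}\Phi_{j-1}+A-\sigma\le\Big(1-\frac1{5q}\Big)q^2r_{j-1}+\frac{qr_{j-1}}7+\frac{8q}7(1+z_j)=q^2r_j.$$
This proves (6). Together with Lemma 6(a), it yields
$$\mathbb EV_{j-1}(P_j)\le\theta qz_j,\qquad\mathbb EV_n\big(\max_bF_b^n\big)\le q^2r_n. \tag{7}$$

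These bounds do not depend on $N$. By Lemma 5(a) and monotone convergence, they hold with infinitely many probes. Then almost surely no queue is ever empty, and each $l$-idle step of system $l$ processes a new probe. Hence $V_l(t)\ge\theta+\dots+\theta^{H_l(t)}$. By (3) and $\ln\theta\ge1/(5q)$,
$$H_l(t)\le5q\ln\Big(1+\frac{V_l(t)}{5q}\Big).$$
Insert this in (1) and (2), and apply Jensen's inequality and (7). ∎

Since $20\eta\le2/q$, the recurrence (5) also gives
$$r_j\le20+\frac2q\sum_{i\le j}z_i. \tag{8}$$

## 4. Upper bounds for the MultiQueue

### Arbitrary dependencies (Theorem 1)

First suppose $w(G)\le\frac12\ln q$. Put
$$w_j=\sum_{i\to j}\theta^{-(j-i)},\qquad Z_j=21+\sum_{i\le j}z_i.$$
By (8), $r_j\le Z_j$ and $y_j\le2Z_j$. Thus $z_j\le2w_jZ_{j-1}$, and
$$Z_n\le21\prod_j(1+2w_j)\le21e^{2w(G)}\le21q.$$
Proposition 7 gives $\mathbb EW\le210q+5q\ln(1+21q^2)=O(q\log q)$.

For general $G$, cut the labels greedily, from left to right, into maximal intervals $I$ with $w(G[I])\le\frac12\ln q$. For each interval except the last, the edges starting in it have total weight greater than $\frac12\ln q$. So there are at most $1+2w(G)/\ln q$ intervals. Lemma 5(c) gives $\mathbb EW=O(q\log q+q\,w(G))$.

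Under (P), $\mathbb Ew(G)\le5q\sum_iC/i=O(q\log n)$. ∎

### Sorting and Delaunay triangulation (Theorem 2)

In both cases we split the labels at a threshold $m$ and use Lemma 5(c). If $n\le m$, only the first part is present.

On $G[m+1,n]$ we keep the original labels and start (5) with $r_m=0$. By (5), if $\mathbb Ez_h\le1$ for all $m<h<j$, then
$$\mathbb Er_h\le40\quad\text{and}\quad\mathbb Ey_h\le84\qquad(m<h<j). \tag{9}$$

**Sorting.** Take $m=840q$. The number $y_i$ depends only on $G[1,i]$, so Lemma 4(d) gives
$$\mathbb E[\mathbf 1_{i\to j}\,y_i]\le(2/i)\,\mathbb Ey_i.$$

On the first part, (8) and $z_i\le y_i/2$ give
$$\mathbb Ey_j\le42+\sum_{i<j}\Big(\frac2q+\frac4i\Big)\mathbb Ey_i.$$
By induction, $\mathbb Ey_j\le42\prod_{i<j}(1+2/q+4/i)=O(q^4)$ for $j\le m$. Hence $\mathbb Ez_j$ and $\mathbb Er_j$ are also $O(q^4)$. Proposition 7 and Jensen's inequality bound the expected waste of this part by $O(q\log q)$.

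On the second part, induction with (9) gives
$$\mathbb Ez_j\le168\sum_{m<i<j}\frac{\theta^{-(j-i)}}i\le\frac{840q}m=1.$$
Summing the first inequality over $j$ gives $\sum_j\mathbb Ez_j\le840q\sum_{i\le n}1/i$. Also $\mathbb Er_n\le40$. Proposition 7 now gives $O(q\log n)$. ∎

**Delaunay triangulation.** Take $m=4500Cq^2$, with $C=18$. By Theorem 1, the first part contributes $O(q^2\log q)$.

On the second part, $y_i$ may be correlated with the event $i\to j$. We therefore replace it by
$$\hat y_i=2\Big(1+r_{i-1}+\sum_{m<h<i}\theta^{-(i-h)}y_h\Big)\ge y_i,$$
which depends only on $G[1,i-1]$.

We prove $\mathbb Ez_j\le1$ by induction on $j$, simultaneously for all inputs with at least $j$ points. Fix $m<i<j$ and condition on $(X_{i-1},x_i,x_j)$. By Lemma 4(a), this decides whether $i\to j$, and $G[1,i-1]$ is distributed as the graph of the input $X_{i-1}$. Applying (9) to that input,
$$\mathbb E[\hat y_i\mid i\to j]\le2(41+84\cdot5q)\le900q.$$
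Hence $\mathbb Ez_j\le(C/m)\cdot5q\cdot900q=1$, which completes the induction.

Finally, subadditivity and concavity of $\ln(1+x)$ give
$$\sum_j\mathbb E\ln(1+z_j)\le\sum_{m<i\le n}\frac Ci\sum_{d\ge1}\ln\big(1+900q\,e^{-d/(5q)}\big).$$
The inner sum is $O(q\log^2q)$. Its terms with $d\le5q\ln(900q)$ are each $O(\log q)$, and the remaining terms total $O(q)$. Proposition 7 and $\mathbb Er_n\le40$ finish the proof. ∎

## 5. Lower bounds for the MultiQueue

**Lemma 8.** If a fixed graph has an edge $i\to j$ with $j-i\le q$, then $\mathbb Ef_j\ge1/(32e^2)$.

*Proof.* Let
$$B=\{b:\ F_b^{i-1}\le S_i\}\setminus\{a_i,\dots,a_{j-1}\}.$$
Since $a_i$ is uniform and independent of $F^{i-1}$, on average at least $(q-1)/2$ queues $b\ne a_i$ have $F_b^{i-1}\le S_i$. Therefore
$$\mathbb E|B|\ge\frac{q-1}2\Big(1-\frac1q\Big)^{q-1}\ge\frac q{4e}.$$

Condition on all assignments and on the draws up to step $S_i$. This determines $B$. After step $S_i$, the queues in $B$ contain no task smaller than $j$. So each step in $(S_i,T_i]$ is, given the past, $(j-1)$-idle with probability at least $|B|^2/q^2$.

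Each step processes $i$ with probability at most $2/q$, so this interval has expected length at least $q/2$. Thus
$$\mathbb EH_{j-1}(T_i)\ge\frac{\mathbb E[|B|^2]}{2q}\ge\frac q{32e^2}.$$
Now use (1) and $P_j\ge T_i$. ∎

**The lower bounds of Theorem 2.** By Lemma 4(b), a nearest neighbour of $x_j$ in $X_{j-1}$ is a parent of $j$. Breaking ties independently of the order, its label is uniform on $\{1,\dots,j-1\}$. For $j>q$, Lemma 8 therefore applies with probability at least $q/(j-1)$. Summing over $j$,
$$\mathbb EW\ge\frac{q\ln(n/q)}{32e^2}=\Omega(q\log n).\qquad∎$$

**Lemma 9.** If $G[1,m]$ contains a directed path with $\ell$ vertices, then the expected number of failures is at least $q(\ell-q)/4-m$.

*Proof.* Assume $\ell>q$. By Lemma 5(a), we may discard the tasks above $m$. Let $Q$ be the number of queues holding at least one of the last $q$ tasks of the path. Then $\mathbb EQ\ge q(1-1/e)\ge q/2$.

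Condition on the assignments. Until the first $\ell-q$ tasks of the path are processed, each step returns some task with probability at least $Q/q$. Each step advances along the path with probability at most $2/q$. So in expectation at least $(\ell-q)Q/2$ steps return a task, and at most $m$ of them succeed. ∎

**The lower bound of Theorem 1.** Choose $M\in\{q^2,2q^2,4q^2,\dots\}$ with $\Pr[M=m]=q^2/(2m)$. Mark each label independently with probability $8/q$. Put $i\to j$ if both labels are marked and $i<j\le M$. Then
$$\Pr[i\to j]\le\frac{64}{q^2}\cdot\frac{q^2}j,$$
so (P) holds.

Given $M=m\le n$, the marked labels up to $m$ form a path with $8m/q$ vertices in expectation. Lemma 9 gives at least $m-q^2/4\ge3m/4$ expected failures. Each possible value $m\le n$ thus contributes at least $3q^2/8$ to $\mathbb EW$. For $n\ge q^3$, there are $\Omega(\log n)$ such values. ∎

**Corollary 10.** On a graph of average degree $\delta$ with uniformly random labels, the MultiQueue has $\mathbb EW=O(q\log q+q^2\delta)$. For $q\ge8$ and $n\ge q^2$, some graph has $\mathbb EW=\Omega(n)=\Omega(q^2\delta)$.

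*Proof.* An edge has label difference $d$ with probability at most $2/n$, so $\mathbb Ew(G)\le5q\delta$. For the lower bound, take a clique on $\lceil8n/q\rceil$ vertices together with isolated vertices. Then $\delta=\Theta(n/q^2)$, and Lemma 9 gives at least $3n/4$ expected failures. ∎

So the analogue, in the present model, of the linear bound for general graphs conjectured in [2] is false. The correct dependence is quadratic.

## 6. Adversarial schedulers: proof of Theorem 3

### The general upper bound

The *window* is the set of the $k$ smallest unprocessed tasks. After $s$ successes, it consists of the unprocessed labels up to $s+k$. So a label $i>k$ enters it when $s=i-k$.

As observed in [1], fairness implies that a task in the window is processed within $k^2$ steps. Hence two labels that share the window differ by less than $L:=2k^2$.

Cover the failures greedily by *episodes* of $k^2$ consecutive steps, each starting at the first failure not yet covered. Then $W$ is at most $k^2$ times the number of episodes.

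The *witness* of an episode is an edge $i\to j$, where $j$ is the task returned in its first step and $i$ is an unprocessed parent of $j$. Both are in the window, so $j-i<L$. All labels up to $j$ are processed by the end of the episode. Therefore the witness $i'\to j'$ of any later episode has $i'>j$.

Let $m_0=2k^4$. There are three kinds of witness.

* **$i\le m_0$ and $j-i>\sqrt i$.** The next witness has $\sqrt{i'}\ge\sqrt i+0.4$. So there are $O(\sqrt{m_0})=O(k^2)$ of these.
* **$i\le m_0$ and $j-i\le\sqrt i$.** By (P), their expected number is at most $\sum_{i\le m_0}C/\sqrt i=O(k^2)$.
* **$i>m_0$.** By (P), their expected number is at most $\sum_{m_0<i\le n}CL/i$.

This proves $\mathbb EW=O(k^4\log(2+n/k^4))$.

### The black-box upper bound

We improve the count of the third kind. Fix a multiple $m\ge m_0$ of $L$, and consider the episodes whose witness has $m<i\le m+L$. Let $t_m$ be the first step at which $m+1$ is in the window. Call such an episode *clean* if it starts with the first failure at or after step $t_m$.

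*Episodes that are not clean.* Such an episode is preceded by one that started after step $t_m-k^2$. When that earlier episode started, the largest label in the window exceeded $m-k^2$. Its witness $i'\to j'$ therefore satisfies
$$m-2L<i'<j'<i<j\le m+2L.$$
The event $i'\to j'$ depends only on the ordered set $X_{i-1}$. Applying Lemma 4(a) twice, both edges are present with probability at most $C^2/(ii')=O(1/m^2)$. So the expected number of these episodes is $O(L^4/m^2)$.

*Clean episodes.* Condition on the scheduler's coins and on $x_1,\dots,x_m$. This determines the run before step $t_m$. Since the scheduler is black-box, it also determines the hypothetical continuation in which every step succeeds.

Let $\mathcal P$ be the set of pairs $m<i<j\le m+2L$ that share the window in this continuation. Every smaller partner of $j$ is already in the window when $j$ enters, so $|\mathcal P|\le2Lk$. The actual run follows the continuation until its next failure. Hence the witness of a clean episode lies in $\mathcal P$.

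Under this conditioning, the probability of $x_i\sim_{X_m}x_j$ is the same for all $m<i<j$. Its mean is $\Pr[m+1\to m+2]\le C/m$. By Lemma 4(c), the expected number of edges $i\to j$ within $(m,m+2L]$ that have $x_i\not\sim_{X_m}x_j$ is $O(L^3/m^2)$. So the expected number of clean episodes is $O(Lk/m+L^3/m^2)$.

Summing both contributions over $m=\ell L$ with $k^2\le\ell\le n/L$ gives
$$\sum_\ell O\Big(\frac k\ell+\frac{L^2}{\ell^2}\Big)=O(k\log n+k^2)$$
episodes in expectation. Hence $\mathbb EW=O(k^3\log n+k^4)$.

### The lower bounds

Let $h=\lfloor k/3\rfloor$ and $B=\lfloor hk/2\rfloor$. The scheduler handles blocks of $B$ consecutive labels one at a time. The first $h$ labels of a block are *shields*. Up to $h$ further labels, chosen below, are *held*. The rest are *ordinary*.

For at most $hk$ steps, and only while ordinary tasks remain, the scheduler acts as follows:

* at every $k$-th step it returns the smallest unprocessed task, which is a shield;
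* at all other steps it returns the smallest unprocessed ordinary task.

It then finishes the block in order. A final incomplete block is also processed in order. All returned ranks are at most $2h+1\le k$, and fairness holds.

Suppose some held task has an edge to an ordinary task. Then that ordinary task remains unprocessed for all $hk$ steps. At most $B$ of these steps succeed, so at least $B$ fail.

We choose the held tasks in one of two ways.

* The black-box scheduler holds the $h$ labels after the shields. Call a pair of labels *good* if one is held and the other is ordinary. There are $\Lambda=h(B-2h)=\Theta(k^3)$ good pairs.
* The scheduler that knows $G$ looks for an edge $i\to j$ between two non-shield labels of the block. If there is one, it holds only $i$. Call every pair of non-shield labels *good*. There are $\Lambda=\binom{B-h}2=\Theta(k^4)$ good pairs.

In either case, an edge on a good pair causes at least $B$ failures.

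Let $m$ be the last label of the block, with $m\ge k^3$ in the first case and $m\ge k^4$ in the second. Condition on $X_m$. Its nearest-neighbour graph has bounded degree and no isolated vertex, so it contains a matching of size $\mu=\Theta(m)$. By Lemma 4(b), every matched pair is an edge of $G$, whatever its labels.

A given matched pair receives a good pair of labels with probability $p=\Lambda/\binom m2$. Two given matched pairs both do so with probability at most $2p^2$. Also $\mu p\le\Lambda/(m-1)\le1/2$. By Bonferroni's inequality, some good pair is an edge with probability at least
$$\mu p-\mu^2p^2=\Omega(\Lambda/m).$$

The block therefore contributes $\Omega(B\Lambda/m)$ expected failures. Summing over the blocks gives $\Omega(k^3\log(n/k^3))=\Omega(k^3\log n)$ in the first case and $\Omega(k^4\log(n/k^4))$ in the second. ∎

## 7. What remains open

For Delaunay triangulation on the MultiQueue, our bounds differ by a factor $\log^2q$ and an additive term $q^2\log q$. We do not know whether the additive $k^4$ is needed for black-box schedulers. Like the main theorem of [1], all our results concern the sequential model.

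## References

1. D. Alistarh, N. Koval, G. Nadiradze. *Efficiency guarantees for parallel incremental algorithms under relaxed schedulers.* SPAA 2019. arXiv:2003.09363.
2. D. Alistarh, T. Brown, J. Kopinsky, G. Nadiradze. *Relaxed schedulers can efficiently parallelize iterative algorithms.* PODC 2018. arXiv:1808.04155.
3. D. Alistarh, J. Kopinsky, J. Li, G. Nadiradze. *The power of choice in priority scheduling.* PODC 2017. arXiv:1706.04178.
4. G. Blelloch, Y. Gu, J. Shun, Y. Sun. *Parallelism in randomized incremental algorithms.* SPAA 2016. arXiv:1810.05303.
5. Y. Peres, K. Talwar, U. Wieder. *Graphical balanced allocations and the $(1+\beta)$-choice process.* Random Structures & Algorithms, 2015.
6. H. Rihani, P. Sanders, R. Dementiev. *MultiQueues: simple relaxed concurrent priority queues.* SPAA 2015.
7. R. Seidel. *Backwards analysis of randomized geometric algorithms.* In *New Trends in Discrete and Computational Geometry*, 1993.
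8. S. Walzer, M. Williams. *A simple yet exact analysis of the MultiQueue.* arXiv:2410.08714.
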